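\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\game}{\equiv_{\aleph_1,\aleph_1}}
\newcommand{\piso}{\simeq^p_{\aleph_1,\aleph_1}}
\newcommand{\npiso}{\not\simeq^p_{\aleph_1,\aleph_1}}
\newcommand{\ef}{Ehrenfeucht-Fra\"\i{}ss\'e}

\title[Scales and positional strategies]{Scales and positional strategies
in the \ef\ game of length $\omega_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shelah, V\"a\"an\"anen and Veli\v ckovi\'c used a generic morass to show
that, consistently with CH, the second player can win the \ef\ game of
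length $\omega_1$ on two structures of size $\aleph_2$ which have no
$\sigma$-closed back-and-forth set. We give a short proof without morasses.
It shows that such structures exist in the constructible universe.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ and $\B$ be structures in a common relational vocabulary, with
universes $A$ and $B$. A {\em back-and-forth set} for $\A$ and $\B$ is a
nonempty set $\I$ of countable partial isomorphisms from $\A$ to $\B$ such
that, given countable $A_0\subseteq A$ and $B_0\subseteq B$, every member of
$\I$ has an extension in $\I$ whose domain includes $A_0$ and whose range
includes $B_0$. It is {\em $\sigma$-closed} if every increasing
$\omega$-sequence in $\I$ has an upper bound in $\I$. If a $\sigma$-closed
back-and-forth set exists we write $\A\piso\B$.

The {\em \ef\ game of length $\omega_1$} has $\omega_1$ rounds. In each
round player $\forall$ names countable subsets of $A$ and $B$. Player
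$\exists$ has to cover them by the domain and range of a countable partial
isomorphism extending all her earlier moves, and she wins if she is never
stuck. If she has a winning strategy we write $\A\game\B$.

A $\sigma$-closed back-and-forth set gives $\exists$ a winning strategy which
is positional: she just stays inside the set. So $\A\piso\B$ implies
$\A\game\B$. V\"a\"an\"anen and Veli\v ckovi\'c \cite{vv} proved the converse
for structures of size at most $2^{\aleph_0}$. Together with Shelah they
later showed that it can fail at the next cardinal.

\begin{theorem}[{\cite[Theorem 1.5]{svv}}]\label{consistency}
If {\rm ZFC} is consistent, then so is {\rm ZFC + CH} together with the
existence of relational structures $\A$ and $\B$ of size $\aleph_2$, in a
countable vocabulary, for which $\A\game\B$ but $\A\npiso\B$.
\end{theorem}

An analogous result for complete Boolean algebras had been obtained by Jech
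and Shelah \cite{js}. Both proofs force an object with special genericity
properties; in \cite{svv} it is a simplified morass. We prove the following.

\begin{theorem}\label{main}
Assume $\diamondsuit^+$ and $2^{\aleph_1}=\aleph_2$. Then there are
structures $\A$ and $\B$ of size $\aleph_2$, with one binary and one ternary
relation, for which $\A\game\B$ but $\A\npiso\B$.
\end{theorem}

Since $L$ satisfies GCH and, by a theorem of Jensen, $\diamondsuit^+$ (see
\cite[Chapter VI]{kunen}), Theorem~\ref{consistency} follows at once.

The idea is to force with a supposed $\sigma$-closed back-and-forth set. We
arrange that this forcing must both satisfy the $\aleph_2$-chain condition and
collapse $\aleph_2$. Two devices are taken from \cite{svv}. One is the use of
an antichain condition on $\omega$-sequences to make one countable function
dictate the values of another. The other is the coding of a family of
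functions by Boolean groups, including the stabilization argument in
Lemma~\ref{iso}. The family itself is different. It is read off from a scale
in $\omega_1^{\omega_1}$, in such a way that the strategy for $\exists$ is
immediate. The morass and the analysis of the forcing which adds it are no
longer needed. Neither are the stationary set of elementary submodels, the
recursive construction of a chain with no upper bound, and the reduction to
back-and-forth sets closed under unions.

In \S2 we define the family of functions and establish its properties. In \S3
we turn it into a pair of structures and prove Theorem~\ref{main}. Some
questions are collected in \S4.

\section{Scales and families of functions}

Throughout \S2 and \S3 we assume $\diamondsuit^+$ and
$2^{\aleph_1}=\aleph_2$. We begin with the standard facts that will be used,
see \cite[Chapter II]{kunen}. The principle $\diamondsuit^+$ provides countable
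families $S_\delta\subseteq\mathcal P(\delta)$, for $\delta<\omega_1$, such
that for every $E\subseteq\omega_1$ there is a club $D\subseteq\omega_1$ with
$E\cap\delta\in S_\delta$ and $D\cap\delta\in S_\delta$ for all $\delta\in D$.
It implies $\diamondsuit$, which after coding takes the following form: there
is a sequence $(h_\delta)_{\delta<\omega_1}$ such that every
$h:\omega\times\omega_1\to\omega_1$ satisfies
$h\rest(\omega\times\delta)=h_\delta$ for unboundedly many $\delta$. In
particular CH holds, so among any $\aleph_2$ countable sets there are
$\aleph_2$ which form a $\Delta$-system.

For $x,y\in\omega_1^{\omega_1}$ we write $x\le y$ if $x(\beta)\le y(\beta)$
for all $\beta$, and $x<^*y$ if $x(\beta)<y(\beta)$ for all but countably many
$\beta$. The ground model is called $V$. When we pass to a forcing extension,
$\omega_2$ and all the sets defined below keep the meaning they have in $V$.

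We need two dominating families. The first comes from the usual derivation of
a Kurepa family from $\diamondsuit^+$, combined with Silver's argument
\cite{silver} that $\sigma$-closed forcing adds no branches to
$\omega_1$-trees.

\begin{lemma}\label{kurepa}
There is $Y\subseteq\omega_1^{\omega_1}$ with the following properties.
\begin{enumerate}
\item For every $x\in\omega_1^{\omega_1}$ there is $y\in Y$ with $x\le y$.
\item Suppose $y:\omega_1\to\omega_1$ lies in a $\sigma$-closed forcing
extension and, for each $\delta<\omega_1$, agrees on $\delta$ with a member of
$Y$. Then $y\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that each $S_\delta$ is closed under finite intersections. Let
$K$ be the set of clubs $C$ such that $C\cap\delta\in S_\delta$ for all
$\delta\in C$. Put $y_C(\beta)=\min(C\setminus(\beta+1))$ and
$Y=\{y_C:C\in K\}$.

(1) Let $E$ be the club of countable ordinals closed under $x$, and let $D$ be
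the club given for $E$ by $\diamondsuit^+$. Then $C=D\cap E$ belongs to $K$ and
$x\le y_C$.

(2) First note that $\{y\cap(\delta\times\delta):y\in Y\}$ is countable for
every $\delta<\omega_1$. Indeed, $y_C\cap(\delta\times\delta)$ is determined by
$C\cap\delta$. If $C\cap\delta$ is nonempty then its supremum $\gamma$ is in
$C$, so $C\cap\delta$ is $c$ or $c\cup\{\gamma\}$ for some $c\in S_\gamma$.

Now suppose a condition $p_\emptyset$ forces that $\dot y$ is a counterexample.
No extension of $p_\emptyset$ decides all values of $\dot y$. Hence we can
choose conditions $p_s$ and ordinals $\beta_s$, for $s\in2^{<\omega}$, such
that $p_{s0}$ and $p_{s1}$ extend $p_s$ and force different values for
$\dot y(\beta_s)$. Let $\delta<\omega_1$ exceed all the $\beta_s$ and all these
values. For each $r\in2^\omega$, some common extension of the $p_{r\rest n}$
forces $\dot y\rest\delta=y_r\rest\delta$ for some $y_r\in Y$. The sets
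$y_r\cap(\delta\times\delta)$ are pairwise distinct, a contradiction.
\end{proof}

The second family is a scale. Any family $\{g_\nu:\nu<\omega_1\}$ in
$\omega_1^{\omega_1}$ is $<^*$-bounded by
$\beta\mapsto\sup_{\nu\le\beta}(g_\nu(\beta)+1)$. As $2^{\aleph_1}=\aleph_2$,
we can therefore fix a $<^*$-increasing sequence $(x_\xi)_{\xi<\omega_2}$ in
$\omega_1^{\omega_1}$ such that
\begin{equation}\tag{$*$}
\mbox{each } g\in\omega_1^{\omega_1}\mbox{ satisfies } g<^*x_\xi
\mbox{ for all large enough }\xi<\omega_2.
\end{equation}
The next lemma is the $\aleph_2$-antichain condition of
\cite[Definition 2.6]{svv}, with the scale in place of the morass. It is also
an analogue of Todor\v cevi\'c's result that an unbounded $<^*$-well-ordered
family of increasing functions in $\omega^\omega$ has two pointwise comparable
members, see \cite{tod}.

\begin{lemma}\label{antichain}
Suppose $|J|=\aleph_2$ and $s_i:\omega\to\omega_2$ for $i\in J$. Then there are
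distinct $i,j\in J$ such that $x_{s_i(m)}\le x_{s_j(m)}$ for all $m<\omega$.
\end{lemma}

\begin{proof}
Apply the $\Delta$-system lemma to the graphs of the $s_i$. After shrinking $J$
we get $N\subseteq\omega$ such that $i\mapsto s_i(m)$ is one-to-one for
$m\in N$ and constant for $m\notin N$. Put $h^i(m,\beta)=x_{s_i(m)}(\beta)$.
For each $\delta<\omega_1$ choose $i(\delta)\in J$, if possible so that
$h^{i(\delta)}\rest(\omega\times\delta)=h_\delta$. Define
$g\in\omega_1^{\omega_1}$ by
$$
g(\beta)=\sup\{h^{i(\delta)}(m,\beta):\delta\le\beta,\ m<\omega\}.
$$
By $(*)$, all but at most $\aleph_1$ many $j\in J$ satisfy $g<^*x_{s_j(m)}$ for
every $m\in N$. Fix such a $j$ which is different from all the $i(\delta)$.
Take $\delta$ with $h^j\rest(\omega\times\delta)=h_\delta$, so large that
$g(\beta)<h^j(m,\beta)$ whenever $m\in N$ and $\beta\ge\delta$. Let
$i=i(\delta)$. If $m\notin N$ or $\beta<\delta$, then
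$h^i(m,\beta)=h^j(m,\beta)$. Otherwise
$h^i(m,\beta)\le g(\beta)<h^j(m,\beta)$.
\end{proof}

We can now define our family. Let $Q$ be the disjoint union of $\omega_2$ and
$\omega_1\times\omega_1$, and let $U$ be the set of countable subsets of $Q$.

\begin{definition}\label{family}
To each sequence $z=(z_\alpha)_{\alpha<\gamma}\in Y^{<\omega_1}$ we attach a
partial function $f_z$ on $Q$.
\begin{enumerate}
\item $f_z(\alpha,\beta)$ is defined iff $\alpha<\gamma$, and then
$f_z(\alpha,\beta)=z_\alpha(\beta)$.
\item For $\xi<\omega_2$, $f_z(\xi)$ is defined iff $x_\xi\le z_\alpha$ for
some $\alpha<\gamma$. If $\alpha$ is the least such ordinal, then
$$
f_z(\xi)=\langle\,\min\{\beta:x_\xi(\beta)>z_\nu(\beta)\}:\nu<\alpha\,\rangle.
$$
\end{enumerate}
For $u\in U$ let $\F_u=\{f_z\rest u:z\in Y^{<\omega_1},\ u\subseteq\dom f_z\}$.
A {\em thread} is a function $t$ with domain $Q$, possibly in a forcing
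extension, such that $t\rest u\in\F_u$ for all $u\in U$.
\end{definition}

Thus $f_z(\xi)$ lists the points at which the successive terms of $z$ first
fail to dominate $x_\xi$, and stops when one of them succeeds. Clearly
$z\subseteq z'$ implies $f_z\subseteq f_{z'}$. By Lemma~\ref{kurepa}(1), for
every $u\in U$ each $z$ has an extension $z'$ with $u\subseteq\dom f_{z'}$. In
particular $\F_u$ is nonempty, and by CH it has size at most $\aleph_1$.

We need two facts about threads.

\begin{lemma}\label{collapse}
If a $\sigma$-closed forcing extension contains a thread, then $\omega_2^V$ is
not regular in that extension.
\end{lemma}

\begin{proof}
Let $t$ be the thread and put $y_\alpha(\beta)=t(\alpha,\beta)$. Since
$t\rest(\{\alpha\}\times\delta)$ is a restriction of some $f_z$, the function
$y_\alpha$ agrees on each $\delta<\omega_1$ with a member of $Y$. So
$y_\alpha\in V$ by Lemma~\ref{kurepa}(2), and by $(*)$ the set
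$X_\alpha=\{\xi:x_\xi\le y_\alpha\}$ is bounded in $\omega_2$.

It remains to see that the sets $X_\alpha$, for $\alpha<\omega_1$, cover
$\omega_2$. Given $\xi$, let $\alpha$ be the length of $t(\xi)$. For any
$\beta<\omega_1$, some $f_z$ agrees with $t$ at both $\xi$ and
$(\alpha,\beta)$, and hence
$x_\xi(\beta)\le z_\alpha(\beta)=y_\alpha(\beta)$. Thus $\xi\in X_\alpha$.
\end{proof}

The second fact plays the role of \cite[Lemma 2.7]{svv}.

\begin{lemma}\label{dictate}
For each $i<\omega_2$, let $u_i\in U$ contain the ordinal $0$, and let
$(e^i_k)_{k<n_i}$ be a finite sequence in $\F_{u_i}$. Then there are $i\ne j$
such that $n_i=n_j$ and, for each $k<n_i$, every thread extending $e^j_k$ also
extends $e^i_k$.
\end{lemma}

\begin{proof}
We first observe that every thread $t$ satisfies
\begin{equation}\tag{$**$}
\mbox{if } t(\eta)=w,\ \ x_\xi\le x_\eta \mbox{ and }
x_\xi\circ w=x_\eta\circ w, \mbox{ then } t(\xi)=w.
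\end{equation}
To see this, take $f_z$ agreeing with $t$ at $\xi$ and $\eta$, and let $\alpha$
be the length of $w$. Then $x_\xi\le x_\eta\le z_\alpha$. For $\nu<\alpha$ we
have $x_\xi(\beta)\le x_\eta(\beta)\le z_\nu(\beta)$ if $\beta<w(\nu)$, and
$x_\xi(\beta)=x_\eta(\beta)>z_\nu(\beta)$ if $\beta=w(\nu)$. So $f_z(\xi)=w$.

Now let $s_i$ map $\omega$ onto $u_i\cap\omega_2$, and put
$w^i_{k,m}=e^i_k(s_i(m))$. Consider the following data, indexed by $k<n_i$ and
$m<\omega$:
$$
n_i,\qquad e^i_k\rest(u_i\setminus\omega_2),\qquad w^i_{k,m},\qquad
x_{s_i(m)}\circ w^i_{k,m}.
$$
They form a hereditarily countable object, so by CH they are the same for all
$i$ in some set $J$ of size $\aleph_2$. Let $i,j\in J$ be given by
Lemma~\ref{antichain}, and let $t$ be a thread extending $e^j_k$. Outside
$\omega_2$ the functions $e^i_k$ and $e^j_k$ coincide. For $m<\omega$, we apply
$(**)$ to $\xi=s_i(m)$ and $\eta=s_j(m)$ and get
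$t(\xi)=w^j_{k,m}=w^i_{k,m}=e^i_k(\xi)$. Hence $t$ extends $e^i_k$.
\end{proof}

\section{Proof of the main theorem}

For $u\in U$ let $G_u$ be the vector space over $\mathbb Z/2\mathbb Z$ with
basis $\F_u$. We take these spaces to be disjoint from each other and from
$\omega_2$. Each $a\in G_u$ is the sum of a unique finite subset of $\F_u$. We
call the members of this subset the {\em summands} of $a$ and denote their
number by $|a|$. Let
$$
A_u=\{a\in G_u:|a|\mbox{ is even}\},\qquad
B_u=\{a\in G_u:|a|\mbox{ is odd}\}.
$$
For $u\subseteq v$, restriction from $\F_v$ to $\F_u$ extends to a linear map
from $G_v$ to $G_u$, which we also write as $a\mapsto a\rest u$. For
$u\subseteq v$ in $U$ and $c\in G_u$ put
$$
R_{u,v,c}=\{(a,b)\in G_v\times G_u:a\rest u+b=c\}.
$$
By CH we have $|U|=\aleph_2$, so these relations can be listed as
$(R_\zeta)_{\zeta<\omega_2}$. The universes of $\A$ and $\B$ are
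$$
A=\omega_2\cup\bigcup_{u\in U}A_u\qquad\mbox{and}\qquad
B=\omega_2\cup\bigcup_{u\in U}B_u,
$$
both of size $\aleph_2$. Each structure carries the usual ordering of
$\omega_2$ and the restriction to its universe of the ternary relation
$\{(\zeta,a,b):(a,b)\in R_\zeta\}$.

\begin{lemma}\label{strategy}
$\A\game\B$.
\end{lemma}

\begin{proof}
For $z\in Y^{<\omega_1}$ let $\pi_z$ be the identity on $\omega_2$, and let
$\pi_z(a)=a+f_z\rest u$ whenever $a\in A_u$ and $u\subseteq\dom f_z$. Then
$\pi_z$ maps each such $A_u$ bijectively onto $B_u$. If
$u\subseteq v\subseteq\dom f_z$, $a\in A_v$ and $b\in A_u$, then
$\pi_z(a)\rest u+\pi_z(b)=a\rest u+b$. So $\pi_z$ is a partial isomorphism.
Also, $z\subseteq z'$ implies $\pi_z\subseteq\pi_{z'}$.

During the game $\exists$ builds an increasing chain in $Y^{<\omega_1}$. In a
given round the union of her earlier sequences still has countable length. She
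extends it to some $z$ such that the domain and range of $\pi_z$ cover the sets
named by $\forall$. She then plays a countable restriction of $\pi_z$ which
covers these sets and includes her earlier moves.
\end{proof}

Conversely, isomorphisms give rise to threads.

\begin{lemma}\label{iso}
Suppose $\pi:\A\to\B$ is an isomorphism in a $\sigma$-closed forcing extension.
Then $\pi$ is the identity on $\omega_2$, and in that extension there are
threads $t_0,\dots,t_{n-1}$, with $n\ge1$, such that
$$
\pi(a)=a+\sum_{k<n}t_k\rest u\qquad
\mbox{for all } u\in U\mbox{ and } a\in A_u.
$$
\end{lemma}

\begin{proof}
Well-orderings are rigid, so $\pi$ is the identity on $\omega_2$ and therefore
preserves each $R_{u,v,c}$. Since $R_{u,u,0}$ is the diagonal of $G_u$, it maps
$A_u$ to $B_u$. If $u\subseteq v$, $a\in A_v$ and $b\in A_u$, then preservation
of $R_{u,v,c}$ for $c=a\rest u+b$ gives
$$
(\pi(a)+a)\rest u=\pi(b)+b.
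$$
The case $u=v$ shows that $\pi(b)+b$ has a constant value $d_u\in B_u$ on
$A_u$. The general case then says that $d_v\rest u=d_u$, so $|d_u|\le|d_v|$.

The forcing adds no countable sequences of elements of $V$, so $U$ is still
closed under countable unions. Hence the numbers $|d_u|$ are bounded. Let
$n=|d_{u^*}|$ be the largest of them; it is odd, so $n\ge1$. If
$u^*\subseteq u\subseteq v$, then $d_u$ and $d_v$ both have $n$ summands, so
restriction is a bijection from the summands of $d_v$ to those of $d_u$. Thus
the $k$-th summand of $d_{u^*}$ extends to exactly one summand of each $d_u$
with $u\supseteq u^*$, and these extensions cohere. Their union is a thread
$t_k$. The equation $d_u=\sum_{k<n}t_k\rest u$ holds for $u\supseteq u^*$, and
follows for all $u$ by restriction from $u\cup u^*$.
\end{proof}

\begin{lemma}\label{noset}
$\A\npiso\B$.
\end{lemma}

\begin{proof}
Suppose $\I$ is a $\sigma$-closed back-and-forth set for $\A$ and $\B$. Ordered
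by reverse inclusion, it is a $\sigma$-closed forcing notion. By the
back-and-forth property, the union $\pi$ of a generic filter is an isomorphism
from $\A$ onto $\B$. Fix names for a number $n$ and threads
$t_0,\dots,t_{n-1}$ representing $\pi$ as in Lemma~\ref{iso}. By
Lemma~\ref{collapse}, $\I$ destroys the regularity of $\omega_2$. We get a
contradiction by showing that $\I$ has the $\aleph_2$-chain condition.

Let $p_i\in\I$ for $i<\omega_2$. As $p_i$ is countable, there is $u_i\in U$
which contains $0$ and includes every $u$ such that $A_u$ meets $\dom p_i$.
Choose $q_i\supseteq p_i$ in $\I$ which forces $n=n_i$ and
$t_k\rest u_i=e^i_k$ for $k<n_i$, where $n_i<\omega$ and $e^i_k\in\F_{u_i}$.
Since $q_i$ forces $p_i\subseteq\pi$, the map $p_i$ is the identity on
$\omega_2\cap\dom p_i$, and
$$
p_i(a)=a+\sum_{k<n_i}e^i_k\rest u\qquad\mbox{for } a\in A_u\cap\dom p_i.
$$

Take $i\ne j$ as in Lemma~\ref{dictate}, and let $H$ be a generic filter
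containing $q_j$. In $V[H]$ we have $n=n_j=n_i$, and each $t_k$ extends
$e^j_k$, hence also $e^i_k$. Comparing the formulas for $p_i$ and $\pi$, we see
that $p_i\subseteq\pi$. By density there is $r\in H$ with $q_j\subseteq r$ and
$\dom p_i\subseteq\dom r$. Since $r\subseteq\pi$, it extends $p_i$ as well as
$p_j$. So $p_i$ and $p_j$ are compatible in $\I$.
\end{proof}

Lemmas~\ref{strategy} and~\ref{noset} prove Theorem~\ref{main}, and with it
Theorem~\ref{consistency}.

\section{Open questions}

It is asked in \cite{svv} whether the two relations can agree on structures of
size $\aleph_2$ in a model of CH. By Theorem~\ref{main}, $L$ is not such a
model. We used more than $\diamondsuit$ and $2^{\aleph_1}=\aleph_2$ only in
Lemma~\ref{kurepa}.

\begin{question}
Can $\diamondsuit^+$ be weakened to $\diamondsuit$ in Theorem~\ref{main}?
\end{question}

Back-and-forth sets consist of countable maps, here as in \cite{svv} (see the
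proofs of Lemmas 3.1 and 3.3 there). Both examples depend on this, because in
both the identity on any part of $\omega_2$ can be added to the moves of
$\exists$. Indeed, assign pairwise disjoint uncountable sets
$E_s\subseteq\omega_2$ to the $\aleph_2$ partial plays $s$ following her
strategy. Add to the position reached in $s$ the identity on $E_{s'}$, for every
initial segment $s'$ of $s$, including $s$ itself. Inclusion between the
resulting maps implies extension of plays, so they form a $\sigma$-closed family
with the back-and-forth property.

\begin{question}
Does Theorem~\ref{consistency} hold, for some other pair of structures, if
back-and-forth sets are allowed to contain uncountable maps?
\end{question}

\begin{thebibliography}{9}

\bibitem{js}
T.~Jech and S.~Shelah,
\emph{On countably closed complete Boolean algebras},
J. Symbolic Logic \textbf{61} (1996), 1380--1386.

\bibitem{kunen}
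K.~Kunen,
\emph{Set Theory: An Introduction to Independence Proofs},
North-Holland, Amsterdam, 1980.

\bibitem{svv}
S.~Shelah, J.~V\"a\"an\"anen and B.~Veli\v ckovi\'c,
\emph{Positional strategies in long \ef\ games},
J. Symbolic Logic \textbf{80} (2015), 285--300.
Numbered statements are cited from arXiv:1308.0156.

\bibitem{silver}
J.~Silver,
\emph{The independence of Kurepa's conjecture and two-cardinal conjectures in
model theory},
in: Axiomatic Set Theory, Proc. Sympos. Pure Math. XIII, Part~I,
Amer. Math. Soc., 1971, 383--390.

\bibitem{tod}
S.~Todor\v cevi\'c,
\emph{Partition Problems in Topology},
Contemp. Math. 84, Amer. Math. Soc., 1989.

\bibitem{vv}
J.~V\"a\"an\"anen and B.~Veli\v ckovi\'c,
\emph{Games played on partial isomorphisms},
Arch. Math. Logic \textbf{43} (2004), 19--30.

\end{thebibliography}

\end{document}
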